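\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{subsection}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Greg}{\mathfrak{G}^{\mathrm{reg}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Ureg}{\mathsf{U}^{\mathrm{reg}}}
\newcommand{\Rad}{\mathfrak{R}}
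\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}[2]{{}_{#1}\mathsf{P}_{#2}}
\newcommand{\QQ}[2]{{}_{#1}\mathsf{Q}_{#2}}

\begin{document}
\title{The Laplacian and shift bimodules for Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg, Gordon and Stafford identified the shift bimodules of the rational
Cherednik algebra of type $\mathbf A$ with spaces of semi-invariants arising
in quantum hamiltonian reduction, and used this to compute their associated
graded modules. We give a short, elementary proof of both results. The
one-step shift bimodules are recognised by the nilpotent action of the
Laplacian, and everything else follows by comparing principal symbols. No
homological algebra or Morita theory is needed, and the results hold for every
value of the parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

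\subsection{}
Fix $n\geq2$ and let $W=S_n$ act on $\h=\C^n$ by permuting the coordinates.
Each $c\in\C$ determines a rational Cherednik algebra $\HH_c$ and its
spherical subalgebra $\UU_c=e\HH_ce$, where $e\in\C W$ is the symmetriser.
(Section~\ref{notation} recalls the definitions.)

Gordon and Stafford \cite{GS} related these algebras to the Hilbert scheme of
points in the plane by computing the associated graded modules of certain
shift bimodules. Their computation rests on Haiman's work on the $n!$ theorem
\cite{Ha}. Ginzburg, Gordon and Stafford \cite{GGS} removed that dependence by
realising the shift bimodules through quantum hamiltonian reduction. The
purpose of this note is to give a simpler proof of their theorem and of the
resulting formula for the associated graded modules.

\subsection{}
Let $\delta=\prod_{i<j}(x_i-x_j)$, and let $\hreg\subset\h$ be the set where
$\delta\neq0$. All the algebras $\HH_c$ lie in the skew group ring
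$\D(\hreg)\ast W$. The \emph{shift bimodules} are its subspaces
$\QQ{c-1}{c}=e\delta^{-1}\HH_ce$ and $\PP{c}{c-1}=e\HH_c\delta e$, together
with the products
\[
\QQ{c-m}{c}=(\QQ{c-m}{c-m+1})\cdots(\QQ{c-1}{c}),\qquad
\PP{c}{c-m}=(\PP{c}{c-1})\cdots(\PP{c-m+1}{c-m}).
\]
We also put $\QQ{c}{c}=\UU_c$. These spaces are filtered by the order of
differential operators.

\subsection{}\label{iso}
On the other side, let $G=GL_n(\C)$, with Lie algebra $\g$, act on
$\GG=\g\times\C^n$, and let $\tau:\g\to\D(\GG)$ be the infinitesimal action.
Write $\DD_c$ for the quotient of $\D(\GG)$ by the left ideal generated by the
elements $\tau(\xi)-c\Tr\xi$, for $\xi\in\g$. It inherits the order
filtration. For a $G$-module $M$, let $M^{\det^{-m}}$ be the subspace on which
$G$ acts by $\det^{-m}$.

\begin{theorem}
For every $c\in\C$ and every integer $m\geq0$ there is an isomorphism of
filtered vector spaces
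\[
\Theta_{c,m}:\ \DD_{c+1}^{\det^{-m}}\ \xrightarrow{\ \sim\ }\ \QQ{c-m}{c}.
\]
The maps $\Theta_{c,0}:\DD_{c+1}^G\to\UU_c$ are algebra isomorphisms and, with
these identifications, $\Theta_{c,m}$ is an isomorphism of
$(\UU_{c-m},\UU_c)$-bimodules.
\end{theorem}

For $m\geq1$ this is \cite[Theorem~1.6]{GGS}, where it is assumed that
$c-1,\dots,c-m+1$ are \emph{good}: none of them is a rational number in
$(-1,0)$ with denominator at most $n$. The case $m=0$ is the theorem of Gan
and Ginzburg \cite{GG}, in the form given in \cite[Theorem~2.8]{GGS}. That
case is an input to the argument of \cite{GGS}; here it is proved along with
the others.

\subsection{}\label{graded}
Let $A^0$ and $A^1$ be the spaces of symmetric and of alternating polynomials
in $\C[\h\times\h^*]$. For $m\geq1$, let $A^m$ be the span of the products of
$m$ elements of $A^1$.

\begin{theorem}
For every $c\in\C$ and every integer $m\geq1$,
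\begin{enumerate}
\item $\gr(\QQ{c-m}{c})=\delta^{-m}A^me$;
\item $\gr(\PP{c}{c-m})=\delta^{m}A^me$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.7]{GGS}, again without the restriction on $c$.

\subsection{}
The difficulty in Theorem~\ref{iso} is to recognise the radial part of a
semi-invariant operator as an element of $\QQ{c-1}{c}$. In \cite{GGS} this is
done by showing that both bimodules are reflexive and that a reflexive
bimodule is unique. That argument uses a theorem of Gabber, the
Hochster--Eagon theorem, and the finite global dimension of $\UU_c$ for good
$c$, which comes from a Morita equivalence with $\HH_c$. The passage to
general $m$ then goes through tensor products of projective modules.

We use instead the following description. There are second order operators
$L_c$, the radial parts of the Laplacian of $\g$, such that
\emph{$\QQ{c-1}{c}$ consists of exactly those $W$-invariant operators on
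$\hreg$ that are killed by a power of $u\mapsto L_{c-1}u-uL_c$.} The reason is
that differentiation makes a pole worse, so that such an operator, multiplied
by $\delta$, must have a polynomial symbol. Radial parts pass this test
automatically, because a constant coefficient operator acts locally
nilpotently on $\D(\GG)$ by commutators. Moreover, we take radial parts for
all $m$ at once, so no tensor products occur.

Besides standard algebraic geometry, we quote only Dunkl's basic identities
and two classical descriptions of generators for rings of invariants.

\subsection{}
Several ingredients are taken from earlier work. The radial parts map and its
value on the Laplacian come from \cite{EG,BFG,GG,GGS}, and the identity
\eqref{heckman} is Heckman's \cite{He}. The principle that ad-nilpotence
forces a leading coefficient to be polynomial is familiar from the bispectral
problem \cite{DG}. Ad-nilpotence has been used to study shift operators and
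Cherednik algebras by Berest \cite{Be}, by Berest, Etingof and Ginzburg
\cite{BEG}, and by Berest and Chalykh \cite[Section~4]{BC};
Section~\ref{nilpotence} is in the spirit of those papers. Like \cite{GGS}, we
need Ginzburg's description of the commutative semi-invariants
\cite[Proposition~A2]{GG}, and we include a short proof of it. Our
contribution is the observation that the nilpotence test and a comparison of
symbols can replace all of the ring theory in the proof of the two theorems.

We also mention Kivinen's preprint \cite{Ki}, which treats analogues of
Theorem~\ref{graded} for Weyl groups at spherical parameters in terms of
symbolic powers. Its specialisation to the statement of \cite{GS} uses
\cite{Ha}.

\subsection{}
Section~\ref{notation} fixes conventions. The nilpotence test is proved in
Section~\ref{nilpotence}, radial parts are treated in Section~\ref{radial},
and Section~\ref{proofs} combines them to prove the theorems. The appendix
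proves the commutative result just mentioned.

\section{Notation and symbols}\label{notation}

\subsection{Differential operators}\label{conventions}
We write $\sigma_r(u)$ for the degree $r$ symbol of an operator $u$ of order at
most $r$. On $\hreg$ we denote the symbol of $\partial_i=\partial/\partial x_i$
by $y_i$, so that $\C[\h\times\h^*]=\C[x,y]$ and
$\gr\D(\hreg)=\C[x,y][\delta^{-1}]$. Put
\[
\Ureg=\D(\hreg)^W=\D(\hreg/W).
\]
We identify this filtered algebra with $e(\D(\hreg)\ast W)e$ by $u\mapsto ue$,
and accordingly drop $e$ from symbols. For subspaces $M,M'$ of $\Ureg$ we have
$(\gr M)(\gr M')\subseteq\gr(MM')$, and induction on the order gives
\begin{equation}\label{sandwich}
M\subseteq M'\ \text{ and }\ \gr M'\subseteq\gr M
\quad\Longrightarrow\quad M=M'.
\end{equation}

If $\phi$ is an invertible function on a smooth affine variety and $t\in\C$,
then $u\mapsto\phi^tu\phi^{-t}$ denotes the automorphism of the ring of
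differential operators that fixes functions and sends a vector field $\theta$
to $\theta-t\,\theta(\phi)/\phi$. It preserves symbols, and it commutes with
any group action under which $\phi$ is semi-invariant. For $k\in\Z$, the
expression $\phi^{t+k}u\phi^{-t}$ means $\phi^k(\phi^tu\phi^{-t})$.

\subsection{Dunkl operators}\label{dunkl}
The algebra $\HH_c\subset\D(\hreg)\ast W$ is generated by $W$, the $x_i$ and
the Dunkl operators
\[
T_i=\partial_i-c\sum_{j\neq i}\frac{1}{x_i-x_j}(1-s_{ij}),
\]
where the $s_{ij}$ are the transpositions. Set
\[
\Delta=\sum_i\partial_i^2,\qquad
\vartheta=\sum_i\frac{\partial_i(\delta)}{\delta}\,\partial_i
=\sum_{i<j}\frac{1}{x_i-x_j}(\partial_i-\partial_j),\qquad
L_c=\Delta-2c\,\vartheta .
\]
By \cite{Du} the $T_i$ commute with one another, and the element
$\nabla=\sum_iT_i^2$ commutes with $W$ and satisfies
\begin{equation}\label{nabla}
\nabla=L_c+2c\sum_{i<j}\frac{1}{(x_i-x_j)^2}(1-s_{ij}),\qquad
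[\nabla,x_i]=2T_i .
\end{equation}
Thus the derivation $\ad\nabla$ is nilpotent on each generator of $\HH_c$, and
so is locally nilpotent on $\HH_c$.

The polynomials $\nabla(\delta)$ and $\Delta(\delta)$ are zero, as they are
alternating and of smaller degree than $\delta$. Hence, for symmetric $f$,
formula \eqref{nabla} and the Leibniz rule give $\nabla(f)=L_c(f)$ and
$\nabla(\delta f)=\delta\,(L_c+2\vartheta)(f)$. In other words,
\begin{equation}\label{heckman}
\nabla\,\delta^je=\delta^je\,L_{c-j}\qquad\text{for } j=0,1.
\end{equation}

\subsection{Semi-invariants}\label{classical}
As in \cite{GGS}, $G$ acts on $\GG$ by $g(X,v)=(gXg^{-1},gv)$ and on functions
by $(g\cdot F)(z)=F(g^{-1}z)$. So a function has weight $\det^{-m}$ when
$F(gz)=\det(g)^mF(z)$. For $D\in\D(\GG)^{\det^{-m}}$ and $\xi\in\g$ we have
\[
\bigl(\tau(\xi)-(c-m)\Tr\xi\bigr)D=D\bigl(\tau(\xi)-c\Tr\xi\bigr).
\]
Since $G$ is reductive, a semi-invariant in $\DD_c$ or in $\gr\D(\GG)$ lifts
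to a semi-invariant operator of the same order. Multiplication of lifts makes
$\DD_c^G$ an algebra and $\DD_c^{\det^{-m}}$ a
$(\DD_{c-m}^G,\DD_c^G)$-bimodule.

Using the trace form, write points of $T^*\GG$ as $(X,Y,v,w)$, where
$Y\in\g$ is dual to $X$ and the row vector $w$ is dual to $v$. Put
$R=\C[T^*\GG]=\gr\D(\GG)$. The symbol of $\tau(\xi)$ is
$-\Tr\bigl(\xi([X,Y]+vw)\bigr)$. Let $J\subset R$ be the ideal generated by
these symbols, that is, by the entries of $[X,Y]+vw$. Finally, let
$\one\in\C^n$ be the vector with all entries $1$, and define
\[
\rho:R\to\C[x,y],\qquad \rho(F)=F(\diag x,\ \diag y,\ \one,\ 0).
\]

\begin{proposition}
For all $m\geq0$ we have $\rho(R^{\det^{-m}})=A^m$ and
$R^{\det^{-m}}\cap\ker\rho\subseteq J$.
\end{proposition}

This is \cite[Proposition~A2]{GG}. A complete proof is given in the appendix.

\section{Shift bimodules and nilpotence}\label{nilpotence}

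\subsection{}\label{poles}
For $a,b\in\C$ with $a-b\in\Z$, put $\ad_{a,b}(u)=L_au-uL_b$ and
\[
\NN(a,b)=\{u\in\Ureg:\ \ad_{a,b}^k(u)=0\text{ for some }k\geq 1\}.
\]
The next lemma is the observation on which the proof rests.

\begin{lemma}
$\gr\NN(a,b)\subseteq\delta^{a-b}\,\C[x,y]$.
\end{lemma}

\begin{proof}
Let $E$ be the derivation $\sum_iy_i\,\partial/\partial x_i$ of
$\C[x,y][\delta^{-1}]$. Suppose that $u\in\Ureg$ has order at most $r$, and
write $\sigma_r(u)=\delta^{a-b}p$. Then
$\ad_{a,b}(u)=[L_b,u]-2(a-b)\vartheta u$ has order at most $r+1$. As
$\sigma_1(\vartheta)=E(\delta)/\delta$, we find
\[
\sigma_{r+1}\bigl(\ad_{a,b}(u)\bigr)
=2E(\delta^{a-b}p)-2(a-b)\frac{E(\delta)}{\delta}\,\delta^{a-b}p
=2\,\delta^{a-b}E(p).
\]
So if $u\in\NN(a,b)$, then $p$ is killed by a power of $E$. But
$E(x_i-x_j)=y_i-y_j$ is not divisible by $x_i-x_j$. Hence, if $p$ has a pole
of order $\ell\geq1$ along $x_i=x_j$, then $E(p)$ has a pole of order exactly
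$\ell+1$ there, and no power of $E$ kills $p$. Thus $p$ is a polynomial.
\end{proof}

\subsection{}\label{test}
The Dunkl operators already supply every symbol that the lemma allows.

\begin{proposition}
For every $c\in\C$,
\[
\UU_c=\NN(c,c),\qquad \QQ{c-1}{c}=\NN(c-1,c),\qquad \PP{c}{c-1}=\NN(c,c-1).
\]
The associated graded spaces are $A^0$, $\delta^{-1}A^1$ and $\delta A^1$,
respectively.
\end{proposition}

\begin{proof}
Let $M=e\delta^{-i}\HH_c\delta^je$, where $i,j\in\{0,1\}$. Since $\nabla$
commutes with the idempotent $\delta^ie\delta^{-i}\in\C W$, identity
\eqref{heckman} gives
$e\delta^{-i}\nabla=\delta^{-i}\nabla\delta^ie\delta^{-i}=L_{c-i}\,e\delta^{-i}$.
Therefore
\[
\ad_{c-i,c-j}(e\delta^{-i}h\delta^je)=e\delta^{-i}[\nabla,h]\delta^je
\qquad\text{for } h\in\HH_c,
\]
and so $M\subseteq\NN(c-i,c-j)$.

By Lemma~\ref{poles}, the principal symbol of an element of $\NN(c-i,c-j)$ is
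a $W$-invariant function $\delta^{j-i}p$ with $p\in\C[x,y]$. Every such
function that is homogeneous in $y$ is the symbol of an element of $M$, namely
$e\delta^{-i}p(x,T)\delta^je$, where $p(x,T)$ is formed with the $x$'s to the
left of the $T$'s. By \eqref{sandwich}, $M=\NN(c-i,c-j)$ and
$\gr M=(\delta^{j-i}\C[x,y])^W$.
\end{proof}

\subsection{}\label{symmetry}
It follows that the $\mathsf P$'s are twisted forms of the $\mathsf Q$'s;
compare \cite[Lemma~5.6]{GGS}.

\begin{corollary}
For $c\in\C$ and $m\geq1$ we have
$\PP{c}{c-m}=\delta^{2c+1}\,(\QQ{-c-1}{m-c-1})\,\delta^{2m-2c-1}$.
\end{corollary}

\begin{proof}
Since $\Delta(\delta)=0$, the Leibniz rule gives
\[
\delta^{-t}L_a\delta^t
=L_{a-t}+t(t-1-2a)\sum_i\bigl(\partial_i(\delta)/\delta\bigr)^2 .
\]
Taking $t=2a+1$ yields $\delta^{-2a-1}L_a\delta^{2a+1}=L_{-a-1}$, whence
$\NN(a,b)=\delta^{2a+1}\NN(-a-1,-b-1)\delta^{-2b-1}$. For $b=a-1$,
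Proposition~\ref{test} turns this into
$\PP{a}{a-1}=\delta^{2a+1}(\QQ{-a-1}{-a})\delta^{1-2a}$. Multiply these
equalities for $a=c,c-1,\dots,c-m+1$; the inner powers of $\delta$ cancel.
\end{proof}

\section{Radial parts of semi-invariants}\label{radial}

\subsection{}\label{rad-defn}
The function
\[
\s(X,v)=\det(X^{n-1}v,\dots,Xv,v)
\]
has weight $\det^{-1}$, and $\s(\diag x,\one)=\delta$. Let $\Greg\subset\GG$
be the affine open set on which $\s\neq0$ and $X$ has distinct eigenvalues.
Each $G$-orbit in $\Greg$ contains a point $(\diag x,\one)$, and $x\in\hreg$
is unique up to permutation. So restriction to these points identifies
$\C[\Greg]^G$ with $\C[\hreg]^W$. The inverse sends $f$ to the function
$\tilde f(X,v)=f(\text{eigenvalues of }X)$. This function does not depend on
$v$, and it is constant on the conjugacy class of $\diag x$, whose tangent
space consists of the matrices with zero diagonal. Hence
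\begin{equation}\label{differential}
d\tilde f\ \text{ at }\ (\diag x,\one)\ \text{ is the covector }\
(Y,w)=\bigl(\diag(\partial_1f,\dots,\partial_nf),\,0\bigr).
\end{equation}

If $D\in\D(\GG)^{\det^{-m}}$, then $\s^{c+1-m}D\,\s^{-c-1}$ is a $G$-invariant
differential operator on $\Greg$. We define
\[
\Rad_{c,m}(D)=\bigl(\s^{c+1-m}D\,\s^{-c-1}\bigr)\big|_{\C[\Greg]^G}
\ \in\ \D(\hreg/W)=\Ureg .
\]
Directly from the definition,
\begin{equation}\label{mult}
\Rad_{c-m,k}(D')\,\Rad_{c,m}(D)=\Rad_{c,m+k}(D'D)
\qquad\text{for } D'\in\D(\GG)^{\det^{-k}}.
\end{equation}
As $\tau(\xi)(\s)=-\Tr(\xi)\,\s$, we have
$\s^{c+1}\bigl(\tau(\xi)-(c+1)\Tr\xi\bigr)\s^{-c-1}=\tau(\xi)$, and this
operator kills invariant functions. Thus $\Rad_{c,m}$ descends to a map
\[
\Theta_{c,m}:\ \DD_{c+1}^{\det^{-m}}\longrightarrow\Ureg .
\]
We denote its image by $\BB_{c,m}$.

\subsection{}\label{strict}
On symbols, $\Theta_{c,m}$ is given by $\delta^{-m}\rho$. This has the
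following consequence.

\begin{lemma}
The map $\Theta_{c,m}$ sends elements of order exactly $r$ to operators of
order exactly $r$, and so is a filtered isomorphism onto $\BB_{c,m}$. Moreover
$\gr\BB_{c,m}=\delta^{-m}A^m$.
\end{lemma}

\begin{proof}
Let $D\in\D(\GG)^{\det^{-m}}$ have order at most $r$. Then so does
$\Rad_{c,m}(D)$. For $f\in\C[\hreg]^W$, the $r$-fold commutator of
$\s^{c+1-m}D\s^{-c-1}$ with $\tilde f$ is the function
$r!\,\s^{-m}\sigma_r(D)(d\tilde f)$. It restricts to the $r$-fold commutator
of $\Rad_{c,m}(D)$ with $f$, which is $r!\,\sigma_r(\Rad_{c,m}(D))(df)$. Every
covector at a point of $\hreg$ has the form $df$, so \eqref{differential}
gives
\begin{equation}\label{symbol}
\sigma_r\bigl(\Rad_{c,m}(D)\bigr)=\delta^{-m}\rho\bigl(\sigma_r(D)\bigr).
\end{equation}
If this is zero, then $\sigma_r(D)\in J$ by Proposition~\ref{classical}. In
that case $\sigma_r(D)$ is also the degree $r$ symbol of an element of the
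left ideal defining $\DD_{c+1}$, so the class of $D$ in $\DD_{c+1}$ has order
less than $r$. This proves the first assertion. Together with \eqref{symbol}
it shows that $\gr\BB_{c,m}=\delta^{-m}\rho(R^{\det^{-m}})$, which is
$\delta^{-m}A^m$ by Proposition~\ref{classical}.
\end{proof}

\subsection{}\label{laplacian}
Only one radial part has to be computed. Write
$\partial_{ij}=\partial/\partial X_{ij}$, and let
$\Delta_\g=\sum_{i,j}\partial_{ij}\partial_{ji}\in\D(\GG)^G$.

\begin{lemma}
$\Rad_{c,0}(\Delta_\g)=L_c$.
\end{lemma}

\begin{proof}
Put $t=-c-1$. For $f\in\C[\hreg]^W$ we have
\begin{equation}\label{three}
\s^{-t}\Delta_\g(\s^t\tilde f)
=\Delta_\g(\tilde f)
+2t\sum_{i,j}\frac{\partial_{ij}(\s)}{\s}\,\partial_{ji}(\tilde f)
+q\tilde f,\qquad\text{where } q=\s^{-t}\Delta_\g(\s^t).
\end{equation}
We evaluate the three terms at $(\diag x,\one)$.

For $i\neq j$, placing entries $\alpha$ and $\beta$ in positions $(i,j)$ and
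$(j,i)$ of $\diag x$ moves the eigenvalues $x_i$ and $x_j$ to
$x_i+\alpha\beta/(x_i-x_j)$ and $x_j-\alpha\beta/(x_i-x_j)$, modulo
$(\alpha\beta)^2$. Thus
$\partial_{ij}\partial_{ji}\tilde f=(\partial_if-\partial_jf)/(x_i-x_j)$, and
the first term is $\Delta f+2\vartheta f$.

By \eqref{differential}, only the summands with $i=j$ contribute to the second
term, which is therefore $2t\,\vartheta f$.

The function $q$ is $G$-invariant and is regular wherever $\s\neq0$. Any
$(X,v)$ with $\s(X,v)\neq0$ is conjugate, by way of the basis
$v,Xv,\dots,X^{n-1}v$, to the pair formed by the companion matrix of its
characteristic polynomial and the first basis vector. These pairs make up an
affine space on which $\s\neq0$. So $q$ is a polynomial in the coefficients of
the characteristic polynomial of $X$. But $q$ is homogeneous of degree $-2$ in
$X$, so $q=0$.

Thus \eqref{three} equals $\Delta f+2(1+t)\vartheta f=L_cf$.
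\end{proof}

\section{Proof of Theorems~\ref{iso} and~\ref{graded}}\label{proofs}

\subsection{}
We claim that $\BB_{c,m}=\QQ{c-m}{c}$ for all $c\in\C$ and $m\geq0$. By
\eqref{mult} and Lemma~\ref{laplacian},
\[
\Rad_{c,m}\bigl([\Delta_\g,D]\bigr)=\ad_{c-m,c}\bigl(\Rad_{c,m}(D)\bigr)
\qquad\text{for } D\in\D(\GG)^{\det^{-m}}.
\]
Taking the commutator with $\Delta_\g$ lowers the degree of the polynomial
coefficients of $D$, so some power of $\ad\Delta_\g$ kills $D$. Hence
$\BB_{c,m}\subseteq\NN(c-m,c)$.

Suppose that $m$ is $0$ or $1$. By Proposition~\ref{test}, $\NN(c-m,c)$ equals
$\QQ{c-m}{c}$ and has associated graded space $\delta^{-m}A^m$. By
Lemma~\ref{strict} this is also $\gr\BB_{c,m}$, so the claim follows from
\eqref{sandwich}.

Now suppose that $m\geq2$. The case $m=1$ and \eqref{mult} give
\[
\QQ{c-m}{c}=\BB_{c-m+1,1}\cdots\BB_{c,1}\ \subseteq\ \BB_{c,m},
\]
while Lemma~\ref{strict} gives
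\[
\gr\BB_{c,m}=(\delta^{-1}A^1)^m
=(\gr\BB_{c-m+1,1})\cdots(\gr\BB_{c,1})\ \subseteq\ \gr(\QQ{c-m}{c}).
\]
Again the claim follows from \eqref{sandwich}.

\subsection{}
By the claim and Lemma~\ref{strict}, $\Theta_{c,m}$ is a filtered isomorphism
onto $\QQ{c-m}{c}$, and $\gr(\QQ{c-m}{c})=\delta^{-m}A^m$. By \eqref{mult},
$\Theta_{c,0}$ is an algebra homomorphism and
\[
\Theta_{c,m}(D'DD'')
=\Theta_{c-m,0}(D')\,\Theta_{c,m}(D)\,\Theta_{c,0}(D'')
\]
for $D'\in\DD_{c-m+1}^G$, $D\in\DD_{c+1}^{\det^{-m}}$ and
$D''\in\DD_{c+1}^G$. This proves Theorem~\ref{iso} and
Theorem~\ref{graded}(1). Finally, Corollary~\ref{symmetry} shows that
\[
\gr(\PP{c}{c-m})=\delta^{2m}\gr(\QQ{-c-1}{m-c-1})=\delta^mA^m,
\]
which is Theorem~\ref{graded}(2). \qed

\subsection{Remark}
The hypothesis of goodness does matter for the further statement in
\cite[Theorem~3.9]{GGS} that the shift bimodules are reflexive: for $n=2$ the
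bimodule $\QQ{-3/2}{1/2}$ is not \cite[Example~3.10]{GGS}.
Theorems~\ref{iso} and~\ref{graded} apply to this bimodule all the same.

\section{Appendix: The commutative semi-invariants}

\subsection{}
Here we prove Proposition~\ref{classical}. The use of classical invariant
theory and the count of orbits follow \cite{GG}. We do not need the theorem of
that paper that $R/J$ is reduced, nor its description of the irreducible
components.

\subsection{The image}
Setting $w=0$ changes neither the weight of $F\in R^{\det^{-m}}$ nor
$\rho(F)$, so it is enough to consider polynomials in $(X,Y,v)$. By the first
fundamental theorem of invariant theory \cite[Section~12]{Pr}, the
$SL_n$-invariant polynomials in $(X,Y,v)$ are generated by the functions
$\Tr(p)$ and $\det(p_1v,\dots,p_nv)$, where $p$ and the $p_j$ are words in $X$
and $Y$. Those of weight $\det^{-m}$ are spanned by the products that contain
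exactly $m$ determinants. The images of the traces under $\rho$ are the sums
$\sum_ix_i^ay_i^b$, which generate the algebra $A^0$ \cite[Chapter~II]{We}.
The images of the determinants are the polynomials
$\det\bigl(x_i^{a_j}y_i^{b_j}\bigr)$, which are the antisymmetrised monomials
and so span $A^1$. Since $A^0A^m=A^m$, it follows that
$\rho(R^{\det^{-m}})=A^m$.

\subsection{The discriminant}\label{nzd}
Let $\disc\in R$ be the discriminant of the characteristic polynomial of $X$.
We show that $\disc$ is not a zero divisor in $R/J$.

The pairs $(X,v)$ with a given characteristic polynomial form finitely many
$G$-orbits. Indeed, there are finitely many possible Jordan forms for $X$. In
a Jordan block $\C[z]/(z-\lambda)^k$, the component of $v$ is a unit times
$(z-\lambda)^\ell$ with $0\leq\ell\leq k$, and multiplication by that unit is
an automorphism commuting with $X$.

The zero set of $J$ is the union of the conormal bundles of the $G$-orbits in
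$\GG$, and each of these has dimension $n^2+n$. The characteristic polynomials
with a repeated root form a variety of dimension $n-1$. So the common zeros of
$J$ and $\disc$ have dimension at most $n^2+2n-1$, that is, codimension at
least $n^2+1$ in $T^*\GG$. They are cut out by $n^2+1$ homogeneous
polynomials of positive degree, namely the entries of $[X,Y]+vw$ followed by
$\disc$. As $R$ is a polynomial ring, these form a regular sequence, which
proves the assertion.

\subsection{The kernel}
Let $F\in R^{\det^{-m}}$ satisfy $\rho(F)=0$. By Section~\ref{nzd}, it
suffices to show that $F$ is zero on the scheme
$\mathcal M=\operatorname{Spec}\,(R/J)[\disc^{-1}]$. Let
$\mathcal S\subset\mathcal M$ be the closed subscheme on which $X$ is
diagonal. Its equations are $(x_i-x_j)Y_{ij}+v_iw_j=0$, and those with
$i\neq j$ simply determine $Y_{ij}$. Writing $y_i=Y_{ii}$, we therefore have
\[
\C[\mathcal S]=\C[x,y][\delta^{-1}][v,w]\big/(v_1w_1,\dots,v_nw_n).
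\]
This ring is spanned over $\C[x,y][\delta^{-1}]$ by the monomials
$\prod_iv_i^{a_i}w_i^{b_i}$ with $a_ib_i=0$ for all $i$. The diagonal torus of
$G$ fixes $x$ and $y$ and acts on these monomials with distinct weights. Hence
\[
F|_{\mathcal S}=f(x,y)\,(v_1\cdots v_n)^m
\]
for some $f$. Putting $v=\one$ and $w=0$ shows that $f=\rho(F)=0$.

By semi-invariance, $F$ now pulls back to zero under the action map
$G\times\mathcal S\to\mathcal M$. This map is a base change of the smooth
surjection $G\times\hreg\to\{X\in\g:\disc(X)\neq0\}$ given by conjugation. It
is therefore faithfully flat, and so pulling back functions is injective. Thus
$F$ is zero on $\mathcal M$, and $F\in J$. \qed

\end{document}
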